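\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}

\title{A short proof of the multi-part Hilton--Milner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is \emph{non-trivially intersecting} if no two of its members are disjoint, and yet no element belongs to all of them. Kwan, Sudakov and Vieira found the largest possible size of such a family when the ground set consists of several large parts and every member takes a given number of elements from each part. We give a short, self-contained proof of their theorem. It rests on one exchange argument and one counting identity, and needs no shifting, no generating sets and no optimization of binomial expressions.
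\end{abstract}

\section{Introduction}

A family of sets is called \emph{intersecting} if it has no two disjoint members. It is \emph{non-trivially intersecting} if, in addition, every element is missed by some member. For $n\ge 2k$, Erd\H os, Ko and Rado~\cite{EKR61} showed that an intersecting family of $k$-subsets of $[n]=\{1,\dots,n\}$ has at most $\binom{n-1}{k-1}$ members, which is the number of $k$-sets through a fixed element. For $n>2k\ge4$, Hilton and Milner~\cite{HM67} showed that non-triviality lowers the maximum to
\[
\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1.
\]
To reach this value, fix an element $x$ and a $k$-set $Y$ avoiding $x$, and take $Y$ together with all the $k$-sets that contain $x$ and meet $Y$.

\subsection{The multi-part problem}

Now let the ground set be a disjoint union of parts $V_1,\dots,V_p$, with $|V_s|=n_s$. Given $k_1,\dots,k_p\ge1$, write $k=k_1+\dots+k_p$ and
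\[
\K=\{F\subseteq V_1\cup\dots\cup V_p:\ |F\cap V_s|=k_s\text{ for all }s\}.
\]
Frankl~\cite{Fra96} extended the Erd\H os--Ko--Rado theorem to subfamilies of $\K$. The corresponding Hilton--Milner problem was raised by Alon and Katona, and was solved for large parts by Kwan, Sudakov and Vieira~\cite{KSV18}, who showed along the way that the answer conjectured by Alon and Katona is incorrect.

To describe the solution, for a set $Y$ and an element $x\notin Y$ define
\[
\cH(x,Y)=\{F\in\K:\ x\in F\text{ and }F\cap Y\ne\emptyset\}\ \cup\ \{F\in\K:\ Y\subseteq F\}.
\]
Let $t\in[p]$ and $S\subseteq[p]\setminus\{t\}$. We call $\cH(x,Y)$ a \emph{standard family of type $(t,S)$} if $x\in V_t$, $|Y|\ge2$, and
\[
|Y\cap V_s|=
\begin{cases}
k_s&\text{if $s\in S$, or if $s=t$ and $k_t>1$;}\\
0&\text{otherwise.}
\end{cases}
\]
The condition $|Y|\ge2$ rules out exactly two kinds of pair $(t,S)$: those with $k_t=1$ and $S=\emptyset$, and those with $S=\{r\}$ and $k_t=k_r=1$. Up to relabelling within the parts, the standard families are the families $\F^{\mathrm{HM}}_{t,S}$ of~\cite{KSV18}. Counting separately the members with and without $x$, we see that a standard family of type $(t,S)$ has size
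\[
M_{t,S}=\left(\binom{n_t-1}{k_t-1}\prod_{s\in S}\binom{n_s}{k_s}-\binom{n_t-k_t-1}{k_t-1}\prod_{s\in S}\binom{n_s-k_s}{k_s}+c_t\right)\prod_{s\notin S\cup\{t\}}\binom{n_s}{k_s},
\]
where $c_t=1$ if $k_t>1$ and $c_t=n_t-1$ if $k_t=1$. Our aim is to give a new proof of the main theorem of~\cite{KSV18}, in the following explicit form.

\begin{thm}\label{thm:main}
Suppose that $n_s\ge 50k^4k_s$ for every $s\in[p]$. Then every non-trivially intersecting family $\F\subseteq\K$ satisfies
\[
|\F|\le\max M_{t,S},
\]
where $(t,S)$ ranges over the types of standard families.
\end{thm}

The original statement assumes that all the $n_s$ are at least some $n_0(k_1,\dots,k_p)$, so it follows with $n_0=50k^5$. The bound is sharp, since standard families are non-trivially intersecting (Lemma~\ref{lem:H}).

The proof in~\cite{KSV18} has three stages. The first is a delicate reduction to shifted families. The second finds the structure of a shifted extremal family, and optimizes over its parameters by a unimodality argument. The third compares the standard families, through several cases of computation, with the \emph{triangle families}
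\[
\T(x,y,z)=\cH(x,\{y,z\})=\{F\in\K:\ |F\cap\{x,y,z\}|\ge2\}.
\]
Two recent papers go beyond~\cite{KSV18}. Yao, Cao and Wang~\cite{YCW26} classified the extremal families when $k\ge3$ and all $n_s>4k^4+k$, as a special case of a theorem on larger intersection sizes. Their list of candidates retains the triangle families, so the third stage is still needed to pass from their statement to Theorem~\ref{thm:main}. Wang, Wu and Zhang~\cite{WWZ26} treated the whole range $n_s>2k_s$, also with a longer list of candidates. They combine the shifting reduction of~\cite{KSV18} with the generating set method of Ahlswede and Khachatrian~\cite{AK96}. What we offer is simplicity rather than a wider range of parameters, and our proof uses none of the results above.

We work directly with an extremal family and the pairs that meet all its members. After some preparation in Section~\ref{sec:tools}, we give the proof in Section~\ref{sec:proof}. If these pairs have a common element, a single inequality (Claim~\ref{claim:exchange}) shows both that the family has the form $\cH(x,Y)$ and that it is standard. Otherwise it is a triangle family, and an exact identity (Lemma~\ref{lem:average}) reduces this case to the first.

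Several ingredients have precedents. The division into these two cases, and the idea of comparing an extremal family with a suitable $\cH(x,Y)$, appear for shifted families in~\cite{KSV18}. That paper also records Frankl's suggestion that his kernel method~\cite{Fra78}, to which our use of covers is closely related, gives another proof. The branching argument in Claim~\ref{claim:degree} is classical, going back at least to Erd\H os and Lov\'asz~\cite{EL75}. For $p=1$, Lemma~\ref{lem:average} is the known fact that $\cH(x,Y)$ has the same size for $|Y|=2$ and $|Y|=3$ (see~\cite{Fra87}). A different, asymptotic, averaging is used for one type of triangle in~\cite{KSV18}.

\section{Weights and covers for multi-part families}
\label{sec:tools}

From now on we assume the hypothesis of Theorem~\ref{thm:main}. We also assume that $\K$ has a non-trivially intersecting subfamily (so $k\ge2$), as otherwise there is nothing to prove. Such a subfamily is \emph{extremal} if its size is as large as possible.

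\begin{defn}
As in~\cite{YCW26}, a set is \emph{admissible} if it is contained in a member of $\K$, that is, if it has at most $k_s$ elements in each $V_s$. A \emph{$2$-cover} of a family is an admissible pair that meets all its members. The \emph{weight} of an element $v\in V_s$ is $w(v)=k_s/n_s$.
\end{defn}

The elements of every member of $\K$ have the same list of $k$ weights. Let $\alpha\ge\beta$ be the two largest entries of this list, counted with multiplicity. Thus every weight is at most $\alpha$, the lighter element of any admissible pair has weight at most $\beta$, and
\[
\alpha\le\frac1{50k^4}.
\]
Let $R$ be a uniformly random member of $\K$, and for $\A\subseteq\K$ write $\mu(\A)=\Pr(R\in\A)=|\A|/|\K|$.

\begin{lem}\label{lem:prob}
Let $A$ and $B$ be disjoint sets with $|B|\le k$.
\begin{enumerate}
\item[(a)] $\Pr(A\subseteq R)\le\prod_{a\in A}w(a)$.
\item[(b)] If $A$ is admissible, then some member of $\K$ contains $A$ and avoids $B$.
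\item[(c)] If $A=\{a,b\}$ is an admissible pair, then $\Pr(A\subseteq R,\ B\cap R=\emptyset)\ge w(a)w(b)/3$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A$ is admissible, $v\in V_s\setminus A$ and $j=|A\cap V_s|$, then
\[
\Pr(v\in R\mid A\subseteq R)=\frac{k_s-j}{n_s-j}\le w(v).
\]
This gives (a) by induction. It also gives $\Pr(B\cap R=\emptyset\mid A\subseteq R)\ge1-k\alpha\ge2/3$, and hence (b). For (c) it remains to note that $\Pr(a,b\in R)\ge w(a)w(b)/2$. This is clear if $a$ and $b$ lie in different parts. If both lie in $V_s$, then $k_s\ge2$ and $(k_s-1)/(n_s-1)\ge k_s/(2n_s)$.
\end{proof}

\begin{lem}\label{lem:H}
Let $Y$ be admissible and $x\notin Y$. If $\{x,y\}$ is admissible for at least two elements $y\in Y$, then $\cH(x,Y)$ is non-trivially intersecting.
\end{lem}

\begin{proof}
The family is plainly intersecting. Let $y_1,y_2$ be two such elements. Any given element $u$ lies outside one of the admissible sets $Y$, $\{x,y_1\}$, $\{x,y_2\}$. By Lemma~\ref{lem:prob}(b), that set extends to a member of $\cH(x,Y)$ avoiding $u$.
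\end{proof}

\begin{lem}\label{lem:covers}
Any two $2$-covers of an extremal family $\F$ intersect.
\end{lem}

\begin{proof}
Suppose that $A$ and $B$ are disjoint $2$-covers, and take $F\in\K$ containing $A$ and avoiding $B$. Then $F$ meets every member of $\F$, so $F\in\F$ by extremality. But $B$ misses $F$, a contradiction.
\end{proof}

The last lemma expresses the size of a triangle family as an average.

\begin{lem}\label{lem:average}
If $x,y,y',z$ are distinct, and $y$ and $y'$ lie in the same part, then
\[
|\cH(x,\{y,y',z\})|+|\cH(z,\{x,y,y'\})|=2\,|\T(x,y,z)|.
\]
\end{lem}

\begin{proof}
Each of the four families below contains every $F\in\K$ with at least three elements in $W=\{x,y,y',z\}$. Its remaining members are those $F\in\K$ for which $F\cap W$ is one of the three pairs listed.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\cH(x,\{y,y',z\}):& xy,\ xy',\ xz & \T(x,y,z):& xy,\ yz,\ xz\\[2pt]
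\cH(z,\{x,y,y'\}):& yz,\ y'z,\ xz & \T(x,y',z):& xy',\ y'z,\ xz
\end{array}
\]
Every pair occurs equally often on the left and on the right, so the two sides have the same total size. Swapping $y$ and $y'$ shows that $|\T(x,y',z)|=|\T(x,y,z)|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

It is enough to show that some extremal family is standard. Let $\F$ be any extremal family. By Lemma~\ref{lem:covers}, either some element lies in all its $2$-covers, or its $2$-covers are the three sides of a triangle.

\subsection{Case 1: some element lies in every $2$-cover}
\label{subsec:star}

Let $x\in V_t$ be such an element (if there are no $2$-covers, any element will do). We show that $\F$ itself is standard. Put
\[
\D=\{G\in\F:\ x\notin G\},\qquad \D(u)=\{G\in\D:\ u\in G\}.
\]
By non-triviality, $\D$ is non-empty. A member of $\D$ meets every member of $\F$ and avoids $x$, so it can be neither a singleton nor a pair, and therefore $k\ge3$. If $G\in\K$ and $a\notin G$, then $a$ forms an admissible pair with all but at most one element of $G$. Hence Lemma~\ref{lem:H} and extremality give
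\begin{equation}\label{eq:compete}
\mu(\F)\ge\mu(\cH(a,G))\qquad\text{whenever $G\in\K$ and $a\notin G$.}
\end{equation}

We begin with two crude estimates.

\begin{claim}\label{claim:degree}
For every element $u$ we have $\mu(\D(u))\le k^2\alpha\beta\,w(u)$.
\end{claim}

\begin{proof}
Fix $E\in\F$ avoiding $u$. For each $b\in E$ such that $\{u,b\}$ lies in a member of $\D$, this pair is admissible and avoids $x$. It is therefore not a $2$-cover, and we may fix $E_b\in\F$ disjoint from it. Each $G\in\D(u)$ contains some $b\in E$, and then some $c\in E_b$. So $G$ contains one of at most $k^2$ admissible triples $\{u,b,c\}$. By Lemma~\ref{lem:prob}(a), each of these lies in $R$ with probability at most $w(u)w(b)w(c)\le w(u)\alpha\beta$.
\end{proof}

\begin{claim}\label{claim:heavy}
We have $\F\ne\D$ and $w(x)\ge\beta/(4k)$.
\end{claim}

\begin{proof}
Take an admissible pair $\{a,b\}$ with weights $\alpha$ and $\beta$, and a set $G\in\K$ containing $b$ but not $a$. All members of $\K$ containing $\{a,b\}$ lie in $\cH(a,G)$, so $\mu(\F)\ge\alpha\beta/3$ by \eqref{eq:compete} and Lemma~\ref{lem:prob}(c). Now fix $G_0\in\D$. Every member of $\F$ contains one of the $k$ elements of $G_0$. By Claim~\ref{claim:degree} it follows that $\mu(\D)\le k^3\alpha^2\beta\le\alpha\beta/12$, and then by Lemma~\ref{lem:prob}(a) that
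\[
\frac{\alpha\beta}{4}\le\mu(\F\setminus\D)\le\sum_{u\in G_0}\Pr(x,u\in R)\le k\alpha\,w(x).\qedhere
\]
\end{proof}

Let $Y$ be the set of all $y$ such that $\{x,y\}$ is a $2$-cover. Every member of $\D$ contains $Y$, so $Y$ is admissible. Call an element $v$ \emph{loose} if $v$ lies in some member of $\D$, the pair $\{x,v\}$ is admissible, and $v\notin Y$. The next claim is the heart of the proof.

\begin{claim}\label{claim:exchange}
If $v$ is loose, then for every element $u$,
\[
|\D(u)|<\frac{w(u)}{4k\,w(v)}\,|\D|.
\]
\end{claim}

\begin{proof}
Take $G\in\D$ containing $v$. Since $\{x,v\}$ is not a $2$-cover, there is also $G'\in\F$ avoiding both $x$ and $v$. The family $\cH(x,G)$ includes $\F\setminus\D$. It also includes all members of $\K$ that contain $\{x,v\}$ and avoid $G'$, and none of these belongs to $\F$. So \eqref{eq:compete} and Lemma~\ref{lem:prob}(c) give $\mu(\F)\ge\mu(\F\setminus\D)+w(x)w(v)/3$. By Claim~\ref{claim:heavy}, this implies
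\[
\mu(\D)\ge\frac{w(x)w(v)}{3}\ge\frac{\beta\,w(v)}{12k}.
\]
Comparing with Claim~\ref{claim:degree}, we get $|\D(u)|/|\D|\le12k^3\alpha\,w(u)/w(v)$. Finally, $12k^3\alpha<1/(4k)$.
\end{proof}

We apply this inequality twice. First we show that $\F=\cH(x,Y)$. Suppose that some $E\in\F\setminus\D$ misses $Y$. Every member of $\D$ meets $E$, and does so in a loose element, because $x\in E$ and $E\cap Y=\emptyset$. But by Claim~\ref{claim:exchange} with $u=v$, each of the at most $k$ loose elements of $E$ lies in fewer than $|\D|/(4k)$ members of $\D$. This contradiction shows that $\F\subseteq\cH(x,Y)$. Since $\F\ne\D$, it also shows that $Y$ is non-empty, and then $|Y|\ge2$ because $\F$ is non-trivial. By Lemma~\ref{lem:H} and extremality, $\F=\cH(x,Y)$.

Second, we show that this family is standard. If $k_t=1$ then $Y\cap V_t=\emptyset$, by the definition of $Y$. So if $\F$ is not standard, there is a part $V_s$ with $|Y\cap V_s|<k_s$ such that
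\begin{itemize}
\item $Y$ meets $V_s$, or
\item $s=t$ and $k_t>1$.
\end{itemize}
Choose $v\in V_s$ outside $Y\cup\{x\}$. In both situations $\{x,v\}$ is admissible. Also $Y\cup\{v\}$ is admissible, so it extends to a member of $\cH(x,Y)=\F$ avoiding $x$. Thus $v$ is loose. Moreover, some $y\in Y$ has $w(y)\le4k\,w(v)$. In the first situation, take $y\in Y\cap V_s$. In the second, take the lightest $y\in Y$, so that $w(y)\le\beta\le4k\,w(x)=4k\,w(v)$ by Claim~\ref{claim:heavy}. Now Claim~\ref{claim:exchange} gives $|\D(y)|<|\D|$, although every member of $\D$ contains $y$. Hence $\F$ is standard.

\subsection{Case 2: the $2$-covers form a triangle}

Let the $2$-covers be the three pairs in $T=\{x,y,z\}$. Every member of $\F$ has at least two elements in $T$, so $\F=\T(x,y,z)$ by Lemma~\ref{lem:H} and extremality. These pairs are admissible, so for every $s$ we have
\begin{equation}\label{eq:triangle}
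k_s\ge\min\{|T\cap V_s|,2\}.
\end{equation}

Suppose first that equality holds in \eqref{eq:triangle} for every part that meets $T$. If $T$ lies within one part $V_t$, then $k_t=2$. Otherwise some element of $T$, say $x$, is the only one in its part $V_t$. Then $k_t=1$, and $\{y,z\}$ has exactly $k_s$ elements in each part $V_s$ that it meets. Either way, $\F=\cH(x,\{y,z\})$ is standard.

Suppose instead that \eqref{eq:triangle} is strict for a part $V_s$ that meets $T$, say with $y\in V_s$. Choose $y'\in V_s\setminus T$. Then $\{y,y',z\}$ and $\{x,y,y'\}$ are admissible, as is $\{x,z\}$. By Lemma~\ref{lem:H}, the families
\[
\F_1=\cH(x,\{y,y',z\})\qquad\text{and}\qquad\F_2=\cH(z,\{x,y,y'\})
\]
are non-trivially intersecting, so neither is larger than $\F$. By Lemma~\ref{lem:average} their sizes add up to $2|\F|$, so both are extremal. A pair avoiding $x$ is disjoint from one of $\{x,y\}$, $\{x,y'\}$, $\{x,z\}$, and so by Lemma~\ref{lem:prob}(b) it misses a member of $\F_1$. Thus $x$ lies in every $2$-cover of $\F_1$. By Case~1, the extremal family $\F_1$ is standard. This completes the proof of Theorem~\ref{thm:main}.\qed

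\section{Concluding remarks}

Since we never shift, the argument applies to every extremal family, and shows that each one is a standard family or a triangle family. The question of describing the extremal families was posed in~\cite{KSV18} and answered in~\cite{YCW26,WWZ26}; for large parts, the above is a short route to this description.

We have not tried to optimize the condition $n_s\ge50k^4k_s$. The total uniformity $k$ enters through union bounds over the elements of a member of $\F$, and these are too wasteful when the $n_s$ are close to $2k_s$. It would be interesting to find a comparably short proof in the range treated by Wang, Wu and Zhang~\cite{WWZ26}. Lemma~\ref{lem:average} may be of use there, as it holds for all part sizes.

\end{document}
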